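\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{{\mathscr H}}
\newcommand{\Leb}{{\mathscr L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Continuity equations with $BV$ coefficients]{A short proof of well-posedness for continuity equations with $BV$ coefficients on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Crippa, Donadello and Spinolo on existence and uniqueness for the continuity equation with a $BV$ vector field and inflow boundary data. Uniqueness follows by using a one-sided mollification of the solution as a test function in two Green formulas. Existence follows from the method of characteristics in the whole space. The proof assumes neither Ambrosio's renormalization theorem nor the chain rule for normal traces, and it uses no trace or extension theorem for $BV$ functions.
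\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subseteq\R^d$ be open and let $T>0$. Given a vector field $b$ on $Q:=\,]0,T[\,\times\Omega$, we consider bounded solutions $u:Q\to\R$ of the continuity equation
\begin{equation}\label{e:ce}
\partial_t u+\div(bu)=0 .
\end{equation}
When $\Omega=\R^d$ and $\div b$ is bounded, the Cauchy problem for~\eqref{e:ce} was shown to be well posed by DiPerna and Lions~\cite{DL} for Sobolev fields, and by Ambrosio~\cite{A} for fields of bounded variation. If $\Omega$ has a boundary, data must also be assigned on the part $\Gamma^-$ of $\Gamma:=\,]0,T[\,\times\partial\Omega$ where $b$ points inward. This leads to the problem
\begin{equation}\label{e:pb}
\left\{
\begin{array}{ll}
\partial_t u+\div(bu)=0 & \text{in $Q$}\\
u=\bar g & \text{on $\Gamma^-$}\\
u=\bar u & \text{at $t=0$.}
\end{array}
\right.
\end{equation}
For rough $b$ and $u$, the set $\Gamma^-$ and the boundary condition are defined through normal traces, as recalled in \S~\ref{s:traces}. Our purpose is to give a simple proof of the following result of Crippa, Donadello and Spinolo~\cite[Theorem 1.1]{CDS}.

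\begin{theorem}\label{t:main}
Let $\Omega\subseteq\R^d$ be open, with uniformly Lipschitz boundary, and suppose that
\begin{itemize}
\item[1.] $b\in L^\infty(Q;\R^d)$;
\item[2.] $\div b\in L^\infty(Q)$;
\item[3.] $b\in L^1_{\rm loc}([0,T[\,;BV(\Omega_*;\R^d))$ whenever $\Omega_*\subseteq\Omega$ is open and bounded.
\end{itemize}
Then for all $\bar u\in L^\infty(\Omega)$ and $\bar g\in L^\infty(\Gamma^-)$ there is exactly one distributional solution $u\in L^\infty(Q)$ of~\eqref{e:pb}.
\end{theorem}

We make three comments. First, the sets $\Omega_*$ in hypothesis 3 may reach $\partial\Omega$. The counterexamples in~\cite{CDS} show that interior $BV$ regularity is not enough.

Second, the proof in~\cite{CDS} rests on three substantial results. Ambrosio's renormalization theorem~\cite{A} gives the equation for $u^2$ in $Q$. The chain rule for normal traces of Ambrosio, Crippa and Maniglia~\cite[Theorem 4.2]{ACM}, adapted to fields with no regularity in time, gives the flux of $u^2$ through $\Gamma$. Existence is obtained in~\cite{CDS2} by parabolic regularization, following Boyer~\cite{Boyer}.

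Third, Sobolev fields were treated earlier in~\cite{Boyer}; see also Mischler~\cite{Mischler} for the Vlasov equation and the more recent work of Eto and Giga~\cite{EG}. Choudhury, Crippa and Spinolo~\cite{CCS} consider nearly incompressible $BV$ fields on $C^2$ domains, and construct solutions by solving smooth boundary value problems along characteristics. On bounded domains, Crippa, De Rosa, Inversi and Nesi~\cite{CDIN} weaken hypothesis 3 away from $\Gamma^-$ by means of a theory of normal Lebesgue traces. We do not address these extensions.

The proof below has the following ingredients.
\begin{itemize}
\item \emph{One commutator estimate.} We mollify $u$ in space. At the boundary we use kernels supported in an inward cone, a device found for instance in Blouza and Le Dret~\cite{BL}. The commutator is then controlled by the variation of $b$ in the \emph{open} set $Q$. The estimate (Lemma~\ref{l:comm}) is a one-sided version of Trevisan's form~\cite[\S~2]{Trevisan} of Ambrosio's anisotropic estimate, and the choice of kernels in the interior (Lemma~\ref{l:alberti}) is due to Alberti, see~\cite{A2}. We prove both lemmas.
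\item \emph{One test function, used twice.} Let $\gamma$ be any weak$^*$ limit of the mollifications $u_\eps$ on $\Gamma$. We insert $\varphi u_\eps$ in the Green formula for the constant $1$ and in the one for $u$. This gives, respectively,
\[
\Tr(bu)=\gamma\Tr b\qquad\text{and}\qquad \Tr(bu^2)=\gamma\Tr(bu).
\]
If $\bar g=0$, the outward flux of $u^2$ therefore vanishes on $\Gamma^-$ and equals $\gamma^2\Tr b\ge0$ elsewhere. This is the main simplification. The resulting formula is the quadratic case of the chain rule of~\cite{ACM}, and it is an idea of that paper that errors controlled by $|Db|$ are harmless on a surface not charged by $|Db|$. Here, however, both identities are linear in $u_\eps$. Hence we need no strong convergence on $\Gamma$, no strong trace of $b$, and no regular extension across $\partial\Omega$. The same computation covers the interior.
\item \emph{Existence in the whole space.} We extend $b$ by zero and mollify it. The inflow is replaced by a smooth source and the outflow by a smooth absorption term. The approximate problems are linear ordinary differential equations along characteristics, with no boundary condition.
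\end{itemize}
Apart from these, we use only textbook measure theory and functional analysis.

\subsection*{Outline}
In \S~\ref{s:traces} we construct the normal traces and define solutions of~\eqref{e:pb}. Theorem~\ref{t:main} is proved in \S~\ref{s:proof}: the two lemmas in \S~\ref{ss:prel}, uniqueness in \S~\ref{ss:uniq} and existence in \S~\ref{ss:ex}.

\subsection*{Notation}
\begin{itemize}
\item $\sigma$: the measure $\Leb^1\otimes\Haus^{d-1}$ restricted to $\Gamma$. The spaces $L^\infty(\Gamma)$ and $L^\infty(\Gamma^-)$ refer to $\sigma$. Integrals with no measure indicated are with respect to Lebesgue measure.
\item $\nabla$, $\div$: gradient and divergence in the space variable.
\item $X\varphi:=\partial_t\varphi+b\cdot\nabla\varphi$ and $K:=\|\div b\|_\infty$.
\item $a^\pm:=\max\{\pm a,0\}$.
\item \emph{Test function}: a Lipschitz function with compact support in $[0,T[\,\times\R^d$. It need not vanish on $\Gamma$ or at $t=0$.
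\item \emph{Kernel}: a function $\rho\in C_c^\infty(\R^d)$ with $\rho\ge0$ and $\int\rho=1$.
\end{itemize}

\section{Normal traces and distributional formulation}\label{s:traces}
The content of this section is known, see~\cite{Anz,ACM,CDS}. We include the short proof to keep the paper self-contained.

We use only the following property of $\Omega$. Each point of $\partial\Omega$ is the center of an open ball $B$ such that, in suitable orthonormal coordinates $x=(x',x_d)$,
\begin{equation}\label{e:chart}
\Omega\cap B=\{x\in B:\ x_d>F(x')\},\qquad F\text{ Lipschitz}.
\end{equation}
We will also use a standard consequence of the Hahn--Banach theorem and of the duality between $L^1$ and $L^\infty$:
\begin{itemize}
\item[(R)] if $\mu\ge0$ is a Radon measure and $\ell$ is a linear functional on a space of test functions with $|\ell(\varphi)|\le\int|\varphi|\,d\mu$, then $\ell(\varphi)=\int h\varphi\,d\mu$ for some Borel function $h$ with $|h|\le1$.
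\end{itemize}

\begin{lemma}\label{l:green}
Let $b$ be bounded, and let $w,f\in L^\infty(Q)$ satisfy $\partial_tw+\div(bw)=f$ in the sense of distributions in $Q$. Then there are unique functions $\Tr(bw)\in L^\infty(\Gamma)$ and $w_0\in L^\infty(\Omega)$ such that, for every test function $\varphi$,
\begin{equation}\label{e:green}
\int_Q(wX\varphi+f\varphi)=\int_\Gamma\Tr(bw)\,\varphi\,d\sigma-\int_\Omega w_0\,\varphi(0,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Call $\ell(\varphi)$ the left hand side. By mollification, $\ell$ vanishes on test functions supported in $Q$. Suppose that $\varphi$ is supported in $[0,T[\,\times B$, with $B$ as in~\eqref{e:chart}, and set
\[
s(x):=x_d-F(x'),\qquad \chi(r):=\min\{(r-1)^+,1\},\qquad \psi_\eps:=\chi(t/\eps)\,\chi(s/\eps).
\]
Since $\ell(\varphi\psi_\eps)=0$, we have $\ell(\varphi)=-\lim_{\eps\to0}\int_Qw\varphi X\psi_\eps$. Moreover,
\[
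|X\psi_\eps|\le\eps^{-1}\mathbf 1_{\{\eps<t<2\eps\}}+\|b\|_\infty|\nabla s|\,\eps^{-1}\mathbf 1_{\{\eps<s<2\eps\}}\quad\text{a.e.},
\]
and $|\nabla s|=\sqrt{1+|\nabla F|^2}$ is the area element of the graph of $F$. Hence
\[
|\ell(\varphi)|\le\|w\|_\infty\Big(\int_\Omega|\varphi(0,\cdot)|+\|b\|_\infty\int_\Gamma|\varphi|\,d\sigma\Big).
\]
For a ball $B\subseteq\Omega$ the same bound follows by taking $\psi_\eps:=\chi(t/\eps)$. A partition of unity extends it to all test functions, and (R) gives~\eqref{e:green}. Uniqueness holds because test functions determine Radon measures.
\end{proof}

Under hypotheses 1 and 2 the lemma applies to $w=1$ and $f=\div b$, and this defines $\Tr b$. Test functions supported in $[0,T[\,\times\Omega$ show that $w_0=1$ in this case, so~\eqref{e:green} becomes
\begin{equation}\label{e:greenb}
\int_Q(b\cdot\nabla\varphi+\varphi\div b)=\int_\Gamma\Tr b\;\varphi\,d\sigma .
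\end{equation}
The notion of solution is that of~\cite{CDS}.

\begin{definition}\label{d:sol}
Set $\Gamma^-:=\{\Tr b<0\}\subseteq\Gamma$. A function $u\in L^\infty(Q)$ is a distributional solution of~\eqref{e:pb} if it solves~\eqref{e:ce} in the sense of distributions in $Q$, $u_0=\bar u$, and $\Tr(bu)=\bar g\Tr b$ holds $\sigma$-a.e.\ on $\Gamma^-$.
\end{definition}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Preliminary results}\label{ss:prel}
By hypothesis 3, the distributional derivative $Db=(\partial_{x_j}b_i)_{ij}$, taken in the open set $Q$, is a matrix-valued measure with finite variation on $]0,T'[\,\times(\Omega\cap B)$ for every $T'<T$ and every ball $B$. We may thus regard $|Db|$ as a Radon measure on $[0,T[\,\times\R^d$ which is \emph{concentrated on $Q$}. In particular, $|Db|$ and $\sigma$ are mutually singular. We write $Db=M|Db|$ with $|M|=1$, so that
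\begin{equation}\label{e:trM}
(\div b)\,\Leb^{d+1}=(\trace M)\,|Db|\quad\text{in $Q$}.
\end{equation}
For a $d\times d$ matrix $A$ and a kernel $\rho$ we set
\[
\Lambda(A,\rho):=\int_{\R^d}\big|\div_z\big(\rho(z)Az\big)\big|\,dz=\int_{\R^d}\big|Az\cdot\nabla\rho(z)+\rho(z)\trace A\big|\,dz .
\]

\begin{lemma}[Alberti]\label{l:alberti}
There is a countable set $\mathcal K$ of kernels such that $\inf_{\rho\in\mathcal K}\Lambda(A,\rho)=0$ for every matrix $A$.
\end{lemma}

\begin{proof}
Fix $A$ and a kernel $\rho_0$. The kernels $\rho_s(z):=e^{-s\trace A}\rho_0(e^{-sA}z)$ solve $\partial_s\rho_s+\div_z(\rho_sAz)=0$. So the kernel $\rho:=\frac1n\int_0^n\rho_s\,ds$ satisfies $\div_z(\rho Az)=(\rho_0-\rho_n)/n$, and $\Lambda(A,\rho)\le2/n$. Each $\Lambda(A,\cdot)$ is continuous for the norm $\int(|\rho|+|z||\nabla\rho|)\,dz$, for which the set of kernels is separable. Any countable dense subset $\mathcal K$ will do.
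\end{proof}

We say that a kernel $\rho$ is \emph{adapted} to an open ball $U$ if there is $\eps_0>0$ such that
\begin{equation}\label{e:adapted}
x+\eps z\in\Omega\qquad\text{for all } x\in U\cap\Omega,\quad z\in\supp\rho,\quad 0\le\eps\le\eps_0 .
\end{equation}
If $\overline U\subseteq\Omega$, then every kernel is adapted to $U$. If $\overline U\subseteq B$ with $B$ as in~\eqref{e:chart}, then every kernel supported in the cone $\{z_d>{\rm Lip}(F)|z'|\}$ is adapted to $U$. Thus the balls that have an adapted kernel cover $\overline\Omega$.

\begin{lemma}\label{l:comm}
Let $u$ be a solution of~\eqref{e:pb} with $\bar u=0$, extended by zero outside $Q$, and let $\rho$ be adapted to $U$. Then
\[
u_\eps(t,x):=\int_{\R^d}u(t,x+\eps z)\rho(z)\,dz
\]
has a locally Lipschitz representative on $[0,T[\,\times\R^d$ that vanishes at $t=0$. The commutator $r_\eps:=Xu_\eps+u_\eps\div b$ satisfies
\begin{equation}\label{e:comm}
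\limsup_{\eps\to0}\int_Q|\varphi\,r_\eps|\le\|u\|_\infty\int_Q|\varphi|\,\Lambda(M,\rho)\,d|Db|
\end{equation}
for every test function $\varphi$ supported in $[0,T[\,\times U$.
\end{lemma}

\begin{proof}
{\sc Step 1:} we compute $r_\eps$. Fix $x$ and apply~\eqref{e:green}, with $w=u$, to test functions of the form $(t,y)\mapsto\zeta(t)\,\eps^{-d}\rho((y-x)/\eps)$. Since $u_0=0$, we obtain $u_\eps(t,x)=\int_0^ta_\eps(t',x)\,dt'$ for a.e.\ $t$, where
\[
a_\eps(t,x):=\frac1\eps\int_{\R^d}(ub)(t,x+\eps z)\cdot\nabla\rho(z)\,dz-\frac1{\eps^{d}}\int_{\partial\Omega}\Tr(bu)(t,y)\,\rho\Big(\frac{y-x}\eps\Big)\,d\Haus^{d-1}(y).
\]
Both $a_\eps$ and $\nabla a_\eps$ are locally bounded, which proves the first assertion.

Now let $\eps\le\eps_0$ and $V:=\,]0,T[\,\times(U\cap\Omega)$. By~\eqref{e:adapted}, the integral over $\partial\Omega$ vanishes for $(t,x)\in V$. Also, $\nabla u_\eps=-\eps^{-1}\int u(t,x+\eps z)\nabla\rho(z)\,dz$. Therefore, a.e.\ in $V$,
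\begin{equation}\label{e:r}
r_\eps(t,x)=\int_{\R^d}u(t,x+\eps z)\Big[\frac{b(t,x+\eps z)-b(t,x)}\eps\cdot\nabla\rho(z)+\rho(z)\div b(t,x)\Big]dz .
\end{equation}

{\sc Step 2:} we estimate $r_\eps$. For $z\in\supp\rho$, let $E_{\eps,z}(t,x)$ be the bracket in~\eqref{e:r} with $\div b(t,x)$ replaced by $\int_0^1\div b(t,x+s\eps z)\,ds$. Translations are continuous in $L^1_{\rm loc}$, so
\begin{equation}\label{e:rE}
\int_Q|\varphi\,r_\eps|\le\|u\|_\infty\int_{\supp\rho}\Big(\int_V|\varphi\,E_{\eps,z}|\Big)dz+o(1)\qquad\text{as $\eps\to0$}.
\end{equation}
Let $\psi\in C_c^\infty(V)$. By~\eqref{e:adapted}, the translates $\psi(t,x-s\eps z)$, $0\le s\le1$, have compact support in $Q$. The definition of $Db$ then gives
\begin{align*}
\int_V\psi\,\frac{b(t,x+\eps z)-b(t,x)}{\eps}
&=-\int_0^1\!\!\int_Q b(t,x)\,\big(z\cdot\nabla\psi(t,x-s\eps z)\big)\,dx\,dt\,ds\\
&=\int_0^1\!\!\int_Q\psi(t,x-s\eps z)\,Mz\;d|Db|\,ds .
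\end{align*}
Treating the other term of $E_{\eps,z}$ by~\eqref{e:trM}, we get
\[
\int_V\psi\,E_{\eps,z}=\int_0^1\!\!\int_Q\psi(t,x-s\eps z)\,\big(Mz\cdot\nabla\rho(z)+\rho(z)\trace M\big)\,d|Db|\,ds .
\]
As $\psi$ is arbitrary, this is an identity between measures on $V$. Passing to total variations,
\[
\int_V|\varphi\,E_{\eps,z}|\le\int_0^1\!\!\int_Q|\varphi(t,x-s\eps z)|\,\big|Mz\cdot\nabla\rho(z)+\rho(z)\trace M\big|\,d|Db|\,ds .
\]
We insert this in~\eqref{e:rE} and let $\eps\to0$. The translates of $\varphi$ converge uniformly to $\varphi$, and they are supported in a fixed compact subset of $[0,T[\,\times\R^d$, on which $|Db|$ is finite. This proves~\eqref{e:comm}.
\end{proof}

\subsection{Uniqueness}\label{ss:uniq}
The difference $u$ of two solutions with the same data solves~\eqref{e:pb} with $\bar u=0$ and $\bar g=0$. We have to show that $u=0$.

\subsubsection{The renormalized inequality}

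\begin{propos}\label{p:ren}
If $u$ solves~\eqref{e:pb} with $\bar u=0$ and $\bar g=0$, then
\begin{equation}\label{e:nu}
\nu(\varphi):=\int_Qu^2\,(X\varphi-\varphi\div b)
\end{equation}
is nonnegative for every test function $\varphi\ge0$.
\end{propos}

\begin{proof}
By a partition of unity, it is enough to consider test functions supported in $[0,T[\,\times U$, where $U$ is a ball with an adapted kernel $\rho$.

{\sc Step 1:} we test with $\varphi u_\eps$. The functions $u_\eps$ of Lemma~\ref{l:comm} are continuous, are bounded by $\|u\|_\infty$, and converge to $u$ in $L^1_{\rm loc}([0,T[\,\times\R^d)$. Along a sequence $\eps\to0$, their restrictions to $\Gamma$ converge weakly$^*$ in $L^\infty(\Gamma)$ to some $\gamma$.

Let $w$ and $f$ be as in Lemma~\ref{l:green}. The product $\varphi u_\eps$ is a test function, it vanishes at $t=0$, and $X(\varphi u_\eps)=u_\eps X\varphi+\varphi\,(r_\eps-u_\eps\div b)$. So~\eqref{e:green} reads
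\[
\int_Qu_\eps\big(wX\varphi+(f-w\div b)\varphi\big)-\int_\Gamma u_\eps\Tr(bw)\,\varphi\,d\sigma=-\int_Qw\,\varphi\,r_\eps .
\]
Letting $\eps\to0$ and using~\eqref{e:comm}, we find, for $\varphi$ of any sign,
\begin{equation}\label{e:key}
\begin{split}
\Big|\int_Qu\big(wX\varphi+(f-w\div b)\varphi\big)&-\int_\Gamma\gamma\Tr(bw)\,\varphi\,d\sigma\Big|\\
&\le\|u\|_\infty\|w\|_\infty\int_Q|\varphi|\,\Lambda(M,\rho)\,d|Db| .
\end{split}
\end{equation}

{\sc Step 2:} we take $w=1$ and $f=\div b$. The first integral in~\eqref{e:key} becomes $\int_QuX\varphi$, which equals $\int_\Gamma\Tr(bu)\varphi\,d\sigma$ by~\eqref{e:green}. By (R), the measure $(\Tr(bu)-\gamma\Tr b)\,\sigma$ is then absolutely continuous with respect to $|Db|$ on $[0,T[\,\times U$. It is also singular with respect to $|Db|$, so it vanishes there:
\[
\Tr(bu)=\gamma\Tr b\qquad\text{$\sigma$-a.e.\ in $]0,T[\,\times U$}.
\]
Outside $\Gamma^-$ this gives $\gamma\Tr(bu)=\gamma^2\Tr b\ge0$. On $\Gamma^-$ we have $\Tr(bu)=0$ by the boundary condition. Hence
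\begin{equation}\label{e:sign}
\gamma\Tr(bu)\ge0\qquad\text{$\sigma$-a.e.\ in $]0,T[\,\times U$}.
\end{equation}

{\sc Step 3:} we take $w=u$ and $f=0$. The first integral in~\eqref{e:key} is now $\nu(\varphi)$. By (R), on $[0,T[\,\times U$ the functional $\nu$ is the measure
\begin{equation}\label{e:dec}
\nu=\gamma\Tr(bu)\,\sigma+\theta\,|Db|,\qquad\text{where }\ |\theta|\le\|u\|_\infty^2\,\Lambda(M,\rho).
\end{equation}
In view of~\eqref{e:sign}, it remains to show that $\theta=0$. Let $U'$ be a ball whose closure lies in $U\cap\Omega$. Every $\rho'\in\mathcal K$ is adapted to $U'$, so~\eqref{e:dec} also holds for the pair $(U',\rho')$. On $]0,T[\,\times U'$ the measure $\sigma$ vanishes and $\theta$ is the density of $\nu$ with respect to $|Db|$, which does not depend on the kernel. Since $\mathcal K$ is countable, Lemma~\ref{l:alberti} yields
\[
|\theta|\le\|u\|_\infty^2\inf_{\rho'\in\mathcal K}\Lambda(M,\rho')=0\qquad\text{$|Db|$-a.e.\ in $]0,T[\,\times U'$}.
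\]
Countably many such balls cover $U\cap\Omega$, and $|Db|$ is concentrated on $Q$. Thus $\theta|Db|=0$.
\end{proof}

\subsubsection{Conclusion of the proof of uniqueness}
Fix $\bar t\in\,]0,T[$ and $R>\|b\|_\infty$, and consider the test function
\[
\varphi(t,x):=e^{-Kt}\big(R(\bar t-t)-|x|\big)^+ .
\]
Almost everywhere in $Q\cap\{\varphi>0\}$ we have
\[
X\varphi-\varphi\div b\le-(K+\div b)\,\varphi+e^{-Kt}(\|b\|_\infty-R)<0,
\]
and the left hand side vanishes a.e.\ in the rest of $Q$. By Proposition~\ref{p:ren}, $u=0$ a.e.\ in $Q\cap\{|x|<R(\bar t-t)\}$. Letting $R\to\infty$ and $\bar t\to T$, we conclude that $u=0$ a.e.\ in $Q$.

\subsection{Existence}\label{ss:ex}
This part uses only hypotheses 1 and 2. We write $\beta:=\Tr b$, $c:=\div b$ and $m:=\max\{\|\bar u\|_\infty,\|\bar g\|_\infty\}$. We extend $b$ and $c$ by zero to $\R^{d+1}$, $\bar u$ by zero to $\R^d$, and $\bar g$ by zero to $\Gamma$.

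{\sc Step 1:} we define approximate solutions. Formula~\eqref{e:greenb} contains no time derivative, so a cut-off in time extends it to all $\varphi\in C_c^\infty(\R^{d+1})$. It says that the extended field $b$ has spatial divergence $c-\beta\sigma$ in $\R^{d+1}$. Let $\eta_\eps\ge0$ be a standard even mollifier on $\R^{d+1}$, supported in the ball of radius $\eps$, and set
\begin{gather*}
b_\eps:=b*\eta_\eps,\qquad c_\eps:=c*\eta_\eps,\\
p_\eps:=(\beta^+\sigma)*\eta_\eps,\qquad q_\eps:=(\beta^-\sigma)*\eta_\eps,\qquad g_\eps:=(\bar g\beta^-\sigma)*\eta_\eps .
\end{gather*}
These functions are smooth, and
\begin{equation}\label{e:moll}
\div b_\eps=c_\eps-p_\eps+q_\eps,\qquad|c_\eps|\le K,\qquad p_\eps,q_\eps\ge0,\qquad|g_\eps|\le m\,q_\eps .
\end{equation}
Let $\bar u_\eps$ be a standard mollification of $\bar u$ at scale $\eps$. The field $b_\eps$ is smooth and bounded, so the method of characteristics gives a smooth solution on $[0,T]\times\R^d$ of
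\begin{equation}\label{e:approx}
\partial_tv_\eps+\div(b_\eps v_\eps)=g_\eps-p_\eps v_\eps,\qquad v_\eps(0,\cdot)=\bar u_\eps .
\end{equation}
At distance greater than $\eps$ from $\Omega$ all the coefficients and data vanish, and so does $v_\eps$.

{\sc Step 2:} we bound $v_\eps$. By~\eqref{e:moll}, the value $y(t)$ of $v_\eps$ along a characteristic satisfies
\[
y'+(c_\eps+q_\eps)\,y=g_\eps,\qquad|y(0)|\le m .
\]
The function $Y(t):=me^{Kt}$ satisfies $Y'+(c_\eps+q_\eps)Y\ge q_\eps Y\ge|g_\eps|$. Hence $Y\pm y$ remain nonnegative, and $|v_\eps|\le C:=me^{KT}$.

{\sc Step 3:} we pass to the limit. Along a sequence $\eps\to0$, the functions $v_\eps$ converge weakly$^*$ in $L^\infty(]0,T[\,\times\R^d)$ to some $u$. Since $\partial\Omega$ is Lebesgue negligible, $u=0$ a.e.\ outside $Q$. For every test function $\varphi$, equation~\eqref{e:approx} gives
\[
\Big|\int_0^T\!\!\int_{\R^d}\big(v_\eps(\partial_t\varphi+b_\eps\cdot\nabla\varphi)+g_\eps\varphi\big)+\int_{\R^d}\bar u_\eps\,\varphi(0,\cdot)\Big|\le C\int_0^T\!\!\int_{\R^d}p_\eps|\varphi| .
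\]
Here $b_\eps\to b$ and $\bar u_\eps\to\bar u$ in $L^1_{\rm loc}$. In the terms containing $g_\eps$ and $p_\eps$ we move the convolution onto $\varphi$ and $|\varphi|$, extended by zero to $\R^{d+1}$. These convolutions converge boundedly at every point of $\Gamma$, and their supports lie in a fixed compact set. We obtain
\[
\Big|\int_QuX\varphi+\int_\Gamma\bar g\beta^-\varphi\,d\sigma+\int_\Omega\bar u\,\varphi(0,\cdot)\Big|\le C\int_\Gamma\beta^+|\varphi|\,d\sigma .
\]
By (R), there is $h\in L^\infty(\Gamma)$ such that, for every test function $\varphi$,
\[
\int_QuX\varphi=\int_\Gamma(h\beta^+-\bar g\beta^-)\,\varphi\,d\sigma-\int_\Omega\bar u\,\varphi(0,\cdot).
\]
Thus $u$ solves~\eqref{e:ce} in $Q$, with $u_0=\bar u$ and $\Tr(bu)=h\beta^+-\bar g\beta^-$. On $\Gamma^-$ this trace equals $\bar g\Tr b$. So $u$ is a solution in the sense of Definition~\ref{d:sol}, and Theorem~\ref{t:main} is proved. \qed

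\end{document}
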